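\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Rig}{Rig}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Counting Monomials to construct Rigid Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Any $n\times n$ matrix can be brought to rank at most $r$ by altering
$(n-r)^2$ entries, and it is called maximally rigid if no smaller number
will do. Kumar, Lokam, Patankar and Sarma showed that a matrix whose entries
are roots of unity of distinct prime orders greater than $2n^{2n^2}$ is
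maximally rigid for every $r$. Their proof rests on elimination theory and an
effective Nullstellensatz.

We prove this theorem in half a page by comparing two binomial coefficients.
Apart from linear algebra, the only fact used is the degree of a cyclotomic
field. The proof applies to all primes greater than $n^2 2^{n^2}$. The same
count treats the real parts of these matrices, bounds the rigidity when the
primes are smaller, and shows that maximal rigidity persists in a
neighborhood.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The rigidity $\Rig(A,r)$ of a matrix $A$ is its Hamming distance from the
matrices of rank at most $r$. The notion is due to Valiant \cite{Val77}, who
showed that sufficiently rigid matrices have no linear circuits of linear
size and logarithmic depth. He also showed that the upper bound $(n-r)^2$ is
attained by generic $n\times n$ matrices over an infinite field. Specific
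examples are much harder to find. Lokam \cite{Lok06} obtained rigidity
$n(n-cr)$, for a constant $c>2$, with roots of unity of small distinct prime
orders as entries. Kumar, Lokam, Patankar and Sarma \cite{KLPS14} reached the
exact value $(n-r)^2$ by taking the primes greater than $2n^{2n^2}$. They
prove that the non-rigid matrices with a given pattern of changes lie in a
proper subvariety, bound the degree of an equation for it by an effective
Nullstellensatz, and sharpen the bound by passing to determinantal ideals.
They then use ramification and Galois theory to show that the roots of unity
do not satisfy the equation. Gesmundo, Hauenstein, Ikenmeyer and Landsberg
\cite{GHIL16} observed that the degree bound can instead be taken from the
classical formula for the degree of a determinantal variety.

In this paper, we give a direct proof of the theorem of \cite{KLPS14}, for
all target ranks and with changes allowed in any extension field
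(Theorem~\ref{thm:main}). It uses no algebraic geometry. A matrix of rank at
most $r$ is a quadratic function of $m=n^2-(n-r)^2$ numbers. If fewer than
$(n-r)^2$ changes are made, then $m+1$ roots of unity survive, and they are
all quadratic functions of those $m$ numbers. The monomials of degree at most
$D$ in these roots of unity are linearly independent over $\Q$, and their
number grows like $D^{m+1}$. But they lie in the span of the monomials of
degree at most $2D$ in $m$ numbers, whose number grows like $D^m$. The two
counts are incompatible at $D=(m+1)2^m$.

The ingredients of this argument are not new. Measuring the $\Q$-span of
products of entries is the method of Shoup and Smolensky \cite{SS97}. Lokam
\cite{Lok06} applied it to rigidity, using the unchanged entries as we do,
and his proof is the closest precursor of ours. Kumar and Volk \cite{KV21}
compare dimensions of spaces of polynomials to find low-degree equations for
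non-rigid matrices, with rank $\epsilon n$ and $\epsilon n^2$ changes. They
remark that the methods of \cite{KLPS14} then give rigid matrices in that
range. Such comparisons go back to the classical theory of annihilating
polynomials; see \cite{KSW21} for an application of Perron's theorem to
linear forms, and \cite{Nar26} for a recent use with roots of unity.

Neither \cite{Lok06} nor \cite{KV21} reaches $(n-r)^2$. Our contribution is
to notice that the count does reach it, provided that no parameter is wasted.
A general product of an $n\times r$ and an $r\times n$ matrix has $2nr$
parameters, which is $r^2$ too many. Expressing the matrix through $r$ of its
own rows, a standard device, removes exactly this excess. The count happens
to lower the threshold on the primes to $n^22^{n^2}$. We do not claim the
order $\exp(O(n^2))$ as new, since the degree formula used in \cite{GHIL16}
is also bounded by a quantity of this order.

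Section~\ref{sec:prelim} fixes notation and records the one fact needed from
number theory. The main theorem is proved in Section~\ref{sec:main}.
Sections~\ref{sec:smaller} and~\ref{sec:topology}, on smaller primes and on
neighborhoods, are by-products and play no part in that proof.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Definitions and Notations}

\begin{definition}
Let $X$ be an $n\times n$ matrix with entries in a field $L$, and let
$0\le r\le n$. Then $\Rig(X,r,L)$ is the least number of positions in which
$X$ differs from a matrix over $L$ of rank at most $r$.
\end{definition}

We always have
\begin{equation}
\label{eq:upper}
\Rig(X,r,L)\le (n-r)^2 .
\end{equation}
Indeed, if $X$ has rank greater than $r$, permute its rows and columns so that
$X=\left[\begin{smallmatrix} G&U\\ V&W\end{smallmatrix}\right]$ with $G$
invertible of size $r$. Replacing $W$ by $VG^{-1}U$ makes the rank $r$.

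Throughout, we write
\[
m:=rn+r(n-r)=n^2-(n-r)^2 .
\]
Degree means total degree unless stated otherwise. There are
$\binom{D+s}{s}=\prod_{i=1}^{s}\frac{D+i}{i}$ monomials of degree at most $D$
in $s\ge0$ variables.

\subsection{Products of Roots of Unity}

We use the irreducibility of the cyclotomic polynomials: \emph{if
$\omega\in\C$ is a root of unity of order $N$, then $\Q[\omega]$ has
dimension $\varphi(N)$ over $\Q$} \cite[Chapter VI, Theorem 3.1]{Lang}. It
has the following standard consequence.

\begin{lemma}
\label{lem:indep}
Let $\zeta_1,\ldots,\zeta_s\in\C$ be roots of unity of distinct prime orders
$p_1,\ldots,p_s$. The products $\zeta_1^{e_1}\cdots\zeta_s^{e_s}$ with
$0\le e_i\le p_i-2$ are linearly independent over $\Q$.
\end{lemma}

\begin{proof}
Since $\zeta_i^{p_i-1}=-(1+\zeta_i+\cdots+\zeta_i^{p_i-2})$, these products
span the ring $\Q[\zeta_1,\ldots,\zeta_s]$. This ring contains
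$\zeta_1\cdots\zeta_s$, which has order $p_1\cdots p_s$. Its dimension is
therefore at least $\varphi(p_1\cdots p_s)=\prod_i(p_i-1)$, which is the
number of products.
\end{proof}

\section{Use of Monomial Counting}
\label{sec:main}

\subsection{Rigid Matrices with Complex Entries}

\begin{theorem}
\label{thm:main}
Put $\Delta(n)=n^22^{n^2}$. Let $A=[\zeta_{i,j}]$ be an $n\times n$ matrix
whose entries are complex roots of unity of distinct prime orders
$p_{i,j}>\Delta(n)$. For every $0\le r\le n$ and every field $L$ containing
$\Q(\zeta_{1,1},\ldots,\zeta_{n,n})$,
\[
\Rig(A,r,L)=(n-r)^2 .
\]
\end{theorem}

This contains the theorem of \cite{KLPS14}, because $\Delta(n)\le2n^{2n^2}$.
The two sides are equal for $n=1$, and for $n\ge2$ both $n^2$ and $2^{n^2}$
are at most $n^{n^2}$.

\begin{proof}
By \eqref{eq:upper}, only the lower bound is needed. Suppose that a matrix
$B$ over $L$ of rank at most $r$ differs from $A$ in fewer than $(n-r)^2$
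positions. Then some $m+1$ entries of $A$ are also entries of $B$. Call them
$\zeta_0,\ldots,\zeta_m$.

Choose $r$ rows of $B$ that span its row space, and write each of the other
$n-r$ rows as a linear combination of them. List the $rn$ entries of the
chosen rows and the $r(n-r)$ coefficients as $y_1,\ldots,y_m\in L$. Every
entry of $B$ is either some $y_k$ or a sum of products $y_ky_l$. Hence every
monomial of degree at most $D$ in $\zeta_0,\ldots,\zeta_m$ is an integer
linear combination of monomials of degree at most $2D$ in $y_1,\ldots,y_m$.
The number of the latter is
\begin{equation}
\label{eq:few}
\binom{2D+m}{m}=\prod_{i=1}^m\frac{2D+i}{i}\le 2^m\binom{D+m}{m}.
\end{equation}
Take $D=(m+1)2^m$. The number of the former is then larger:
\begin{equation}
\label{eq:many}
\binom{D+m+1}{m+1}=\frac{D+m+1}{m+1}\binom{D+m}{m}=(2^m+1)\binom{D+m}{m}.
\end{equation}
So the monomials of degree at most $D$ in $\zeta_0,\ldots,\zeta_m$ are
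linearly dependent over $\Q$. But $m+1\le n^2$ gives
$2D\le\Delta(n)<p_{i,j}$, and so $D\le p_{i,j}-2$ for all $i,j$. This
contradicts Lemma~\ref{lem:indep}.
\end{proof}

\subsection{Rigid Matrices with Real Entries}

The proof used only one property of $A$: no nonzero rational polynomial of
degree at most $\Delta(n)/2$ vanishes at its entries. We thus also recover
the real examples of \cite{KLPS14}.

\begin{corollary}
Let the $\zeta_{i,j}$ be roots of unity of distinct prime orders
$p_{i,j}\ge\Delta(n)+2$, and let $A'=[\zeta_{i,j}+\zeta_{i,j}^{-1}]$. Then
$\Rig(A',r,\R)=\Rig(A',r,\C)=(n-r)^2$ for every $0\le r\le n$.
\end{corollary}

\begin{proof}
Let $g$ be a nonzero rational polynomial in $n^2$ variables of degree
$d\le\Delta(n)/2$, and put
\[
h(z)=\Big(\prod_{i,j}z_{i,j}^{\,d}\Big)\,
g\big(z_{1,1}+z_{1,1}^{-1},\ldots,z_{n,n}+z_{n,n}^{-1}\big).
\]
This is a rational polynomial of degree at most $2d\le p_{i,j}-2$ in each
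$z_{i,j}$. It is nonzero because $z\mapsto z+z^{-1}$ maps $\C\setminus\{0\}$
onto $\C$. By Lemma~\ref{lem:indep}, $h$ does not vanish at $(\zeta_{i,j})$.
Hence $g(A')\ne0$, and the proof of Theorem~\ref{thm:main} applies to $A'$.
\end{proof}

\section{Roots of Unity of Smaller Order}
\label{sec:smaller}

With smaller primes, the count needs more surviving entries before it gives a
contradiction. The result is a bound in the spirit of \cite{Lok06}.

\begin{theorem}
\label{thm:tradeoff}
Let $D>n^2$ be an integer. Let $A$ and $L$ be as in Theorem~\ref{thm:main},
but assume of the distinct primes only that $p_{i,j}\ge D+2$. Then
\[
\Rig(A,r,L)\ge(n-r)^2-\frac{r(2n-r)}{\log_2(D/n^2)} .
\]
\end{theorem}

\begin{proof}
Write $\Rig(A,r,L)=(n-r)^2-t$, where $t\ge0$ by \eqref{eq:upper}. Then $A$
agrees in $m+t\le n^2$ positions with a matrix of rank at most $r$. The
monomials of degree at most $D$ in these $m+t$ entries are independent by
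Lemma~\ref{lem:indep}. As before, they lie in a $\Q$-space whose dimension is
bounded by \eqref{eq:few}. Therefore
\[
2^m\ge\binom{D+m+t}{m+t}\Big/\binom{D+m}{m}
=\prod_{i=m+1}^{m+t}\frac{D+i}{i}\ge\Big(\frac{D}{n^2}\Big)^t .
\]
Take logarithms and recall that $m=r(2n-r)$.
\end{proof}

For example, $D=n^22^n$ gives rigidity at least $(n-r)^2-n$. For $n\ge2$, the
choice $D=n^3$ gives at least $(n-r)^2-n^2/\log_2n$.

\section{Rigidity in a Neighborhood}
\label{sec:topology}

The argument of \cite{KLPS14} also places $A$ outside the Zariski closure of
the non-rigid matrices. To obtain this, we repeat the count with
indeterminates in place of the $y_k$.

\begin{proposition}
Let $A$ be as in Theorem~\ref{thm:main} and let $0\le r<n$. There is a
rational polynomial $F$ in $n^2$ variables, with $F(A)\ne0$, that vanishes on
every complex matrix $X$ with $\Rig(X,r,\C)<(n-r)^2$. In particular, all
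matrices in an open neighborhood of $A$ have rigidity $(n-r)^2$.
\end{proposition}

\begin{proof}
Fix a set $R$ of $r$ rows and a set $\pi$ of $m+1$ positions. Let $B_R(y)$ be
the matrix whose rows in $R$ consist of indeterminates, and whose other rows
are combinations of these with further indeterminates as coefficients. Its
entries are integer polynomials of degree at most $2$ in $m$ variables. By
\eqref{eq:few} and \eqref{eq:many}, its entries in $\pi$ satisfy a nonzero
rational polynomial $g_{R,\pi}$ of degree at most $D=(m+1)2^m$. Regard
$g_{R,\pi}$ as a polynomial in the matrix entries indexed by $\pi$, and let
$F=\prod_{R,\pi}g_{R,\pi}$. No factor vanishes at $A$, by
Lemma~\ref{lem:indep}. If $\Rig(X,r,\C)<(n-r)^2$, then $X$ agrees on some
$\pi$ with a specialization of some $B_R(y)$, so $g_{R,\pi}(X)=0$.
\end{proof}

\section{Conclusions and Further Research}

The maximal rigidity of the matrices of \cite{KLPS14} comes down to the
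linear independence of products of roots of unity and the exact number of
parameters in a matrix of rank $r$. The matrices themselves are no more
explicit than before, since their entries generate number fields of enormous
degree.

It is asked in \cite{KLPS14} whether orders $\exp(O(n))$, or even polynomial
orders, can give rigidity exactly $(n-r)^2$. Theorem~\ref{thm:tradeoff} comes
within $n$ of this value in the first case and within $n^2/\log_2n$ in the
second, but it does not settle the question. Our count uses nothing about the
entries of a low-rank matrix except that they are quadratic in $m$
parameters, so one might try to close these gaps by exploiting the particular
quadratics involved.

\end{document}
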